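\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Deg}{\operatorname{Deg}}
\let\eps=\epsilon
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Families and blocks]{Families of unipotent characters and blocks of relative Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without machine computation, of the theorem of Malle
and Rouquier that the Rouquier blocks of the Hecke algebra of a
$d$-Harish-Chandra series are its intersections with Lusztig's families.
The accompanying converse fails for three families in types $E_7$ and $E_8$.
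We prove it for all other families.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig \cite{Lu84} divided the unipotent characters of a finite reductive
group into families. Brou\'e, Malle and Michel \cite{BMM1} divided them into
$d$-Harish-Chandra series, each of which is parametrised by the characters of
a cyclotomic Hecke algebra. Following work of Gyoja \cite{Gy}, Rouquier
\cite{Ro} recovered the families in the principal $1$-series as the blocks of
this algebra over a certain ring $\cO$.

Malle and Rouquier \cite[Thm.~6.1]{MR} extended this to every series. Their
proof combines Rouquier's theorem, which rests on Lusztig's asymptotic algebra,
the classification of blocks for imprimitive groups by Brou\'e and Kim
\cite{BK}, and a computer-assisted determination of the blocks for twelve
exceptional reflection groups. Chlouveraki \cite{Ch} later determined the
blocks for all parameters, again by machine in the exceptional cases. We know
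of no other proof.

The proof given here (Theorem~\ref{main}) uses none of these determinations of
blocks, and no decomposition matrix or character table of a Hecke algebra. It
starts from the remark that the centre has the same dimension modulo a prime of
$\cO$ as it has generically, because this holds for the group algebra. That
removes the conjecture on centres assumed in \cite{MR}. It also describes the
blocks with one or two characters, and so disposes of nearly all series of the
exceptional groups. Eight larger cases remain, each settled by adding a few
fractions. The classical groups are treated by a short induction on an abacus.
The argument is not case-free: for exceptional groups it reads numerical data
from the known unipotent degrees and series.

The theorem of Malle and Rouquier has a second assertion, namely that the
blocks of all the series together generate the partition into families. As
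stated in the arXiv version, this is false in types $E_7$ and $E_8$. We have
not seen this noted elsewhere. Theorem~\ref{converse} lists the three
exceptions and proves the assertion for every other family. We do not treat the
non-crystallographic type $H_4$, which is discussed in \cite{MR} but lies
outside the statement of their theorem.

Several tools are borrowed. The central element $\bpi$, the transfer of central
elements, and the sum rule for projective characters (due to Geck and Rouquier
\cite{GR}) all appear in \cite{MR}. Character values at roots of $\bpi$ come
from Brou\'e and Michel \cite{BMi}. Lemma~\ref{small}(b) uses the easiest case
of the results of Brandt and K\"ulshammer on local symmetric algebras with small
centre (see \cite{Ku}). Separating blocks by contents is as in \cite{BK}, and
the abacus moves are of the kind introduced by Scopes \cite{Sc}.

\section{Relative Hecke algebras and their blocks}

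\subsection{Notation and known results}\label{known}

Let $G$ be the group of fixed points of a Steinberg endomorphism of a connected
reductive group. The generic degree of a unipotent character $\rho$ is
$\Deg\rho=P_\rho(x)/f(\rho)$, where $f(\rho)>0$ and $P_\rho$ is a monic product
of cyclotomic polynomials and a power of $x$. The valuation $a$ and the degree
$A$ of $P_\rho$ are constant on families, and $f(\rho)=1$ if $\rho$ is alone in
its family \cite{Lu84}, \cite[\S\S13.8--13.9]{Ca}. For the Suzuki and Ree
groups, cyclotomic polynomials are taken over $\QQ(\sqrt2)$ or $\QQ(\sqrt3)$.

Fix $d\ge1$ and a unipotent $d$-cuspidal pair $(L,\lambda)$. Let
$W=W_G(L,\lambda)$, and let $\cH$ be its relative Hecke algebra over
$R=\ZZ_k[y^{\pm1}]$. Here $y^\mu=x$, and the cyclotomic field $k$ and the
integer $\mu$ are sufficiently large. We use the following facts from
\cite{BMM1,BM,MaU,MaD,MaG}.

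\begin{itemize}
\item[(F1)] The algebra $\cH$ is free over $R$, split semisimple over $K=k(y)$,
and specialises to $\ZZ_kW$ at a root of unity $y=\eta$. It has a canonical
symmetrising form $t=\sum_{\chi\in\Irr W}\chi/c_\chi$, with $c_\chi\in R$.
\item[(F2)] There are a bijection $\chi\mapsto\rho_\chi$ from $\Irr W$ onto the
series of $(L,\lambda)$, and signs $\eps_\chi$, such that
$$R_L^G\lambda=\sum_\chi m_\chi\rho_\chi,\qquad m_\chi=\eps_\chi\chi(1),\qquad
\frac1{c_\chi}=\eps_\chi\frac{\Deg\rho_\chi}{\Deg R_L^G\lambda}.$$
If $L$ is a torus, we call the series \emph{principal}. It then consists of the
characters whose degree does not vanish at $\zeta=\eta^\mu$, and
$m_\chi=(\Deg\rho_\chi)(\zeta)$.
\item[(F3)] The full twist $\bpi$ of the braid group of $W$ is central. It acts
on $\chi$ by $(y/\eta)^{N-\mu(a+A)}$, with $N$ independent of $\chi$
\cite[\S6]{BMM2}.
\item[(F4)] Let $G$ be exceptional and not of type ${}^2G_2$. After the
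generators are rescaled, the Hecke relations have coefficients in
$\ZZ[x^{\pm1}]$ (in $\ZZ[\sqrt2][x^{\pm1}]$ for ${}^2B_2$ and ${}^2F_4$). So
$\cH$ and $t$ are defined over that ring.
\end{itemize}

For exceptional non-real $W$, it is assumed in \cite{MR} that $\cH$ is free,
that the canonical form exists, and that it is the form studied in
\cite{MaD,MaG}. We make the same assumption; for proofs of the first two points
see \cite{CCPP}. We need neither the parabolic parts of Conjectures 2.1 and 2.2
of \cite{MR} for these groups, nor Conjecture~2.3.

We identify $\chi$ with $\rho_\chi$, and put $P_\chi=P_{\rho_\chi}$ and
$f_\chi=f(\rho_\chi)/f(\lambda)$. Let $\cO$ be the localisation of $R$ at
$1+x\ZZ[x]$. Then $P_\chi$ and $D=f(\lambda)\Deg R_L^G\lambda$ are units of
$\cO$, and
\begin{equation}\label{schur}
\frac{D}{c_\chi}=\frac{\eps_\chi}{f_\chi}\,P_\chi .
\end{equation}
In particular $f_\chi$ is an algebraic integer.

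\subsection{Detecting blocks}

A \emph{block} is a block of $\cO\cH$, viewed as a subset of $\Irr W$. For a
prime $\fp$ of $\ZZ_k$ above $p$, let $\cO_\fp$ be the localisation of $\cO$ at
$\fp\cO$. A polynomial lies in $\cO_\fp$ exactly when its coefficients are
$\fp$-integral. The blocks of $\cO_\fp\cH$ are called \emph{$p$-blocks}; our
arguments apply to every choice of $\fp$.

For $Y\subset\Irr W$ with central idempotent $e_Y$, put
$t_Y=t(e_Y\,\cdot)=\sum_{\chi\in Y}\chi/c_\chi$. As $t$ is symmetrising, $Y$ is
a union of $p$-blocks if and only if $t_Y(\cH)\subset\cO_\fp$. By \eqref{schur},
$Y$ is a union of blocks if and only if this holds for all $\fp$. Central
characters are congruent modulo $\fp$ on a $p$-block, so (F3) shows that $a+A$
is constant on blocks.

\begin{lem}\label{small}
{\rm(a)} A character $\chi$ is alone in its $p$-block if and only if
$f_\chi\notin\fp$.

{\rm(b)} If $\{\chi,\chi'\}$ is a $p$-block with two elements, then
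$\chi(1)=\chi'(1)$ and $1/c_\chi+1/c_{\chi'}\in\cO_\fp$.
\end{lem}

\begin{proof}
The centre of a specialisation of $\cH$ is the kernel of the corresponding
specialisation of a fixed matrix over $R$. So its dimension can only grow when
we reduce first modulo $\fp$ and then modulo $y-\eta$. It is $|\Irr W|$ over
$K$, and it is $|\Irr W|$ at the end, where we have a group algebra. Hence it is
$|\Irr W|$ over the residue field of $\cO_\fp$.

Extend $\cO_\fp$ to a complete discrete valuation ring $\tilde\cO$ with
algebraically closed residue field $\kappa$. This does not change the
$p$-blocks. Let $B$ be a block algebra of $\tilde\cO\cH$, with set of characters
$Y$ and reduction $\bar B$. We have $\dim Z(\bar B)\ge|Y|$, and summing over the
blocks gives equality. Since $\bar B$ is symmetric, $[\bar B,\bar B]$ has
codimension $|Y|$.

Let $J$ be the radical of $\bar B$. The number of simple modules is the
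codimension of $J+[\bar B,\bar B]$. The form $t$ kills $[\bar B,\bar B]$ but no
non-zero ideal. So if $J\ne0$, there are fewer than $|Y|$ simple modules. If
$J=0$, then $B$ is a matrix algebra over $\tilde\cO$, the set $Y$ is a singleton
$\{\chi\}$, and $1/c_\chi=t(e)\in\tilde\cO$ for a primitive idempotent $e$.
This proves ``only if'' in (a). Conversely, if $f_\chi\notin\fp$ then
$t_{\{\chi\}}$ is integral.

If $|Y|=2$, there is exactly one simple module. So $B$ is a matrix algebra over
the local algebra $C=eBe$. As $[\bar C,\bar C]\subset J(\bar C)^2$, we get
$\dim\bar C/J(\bar C)^2\le2$. Thus $\bar C$ is generated by one element. It is
therefore commutative, and so of dimension $2$. Hence $\chi(e)=\chi'(e)=1$,
which gives $\chi(1)=\chi'(1)$ and $1/c_\chi+1/c_{\chi'}=t(e)\in\tilde\cO$.
\end{proof}

Call two characters of one family a \emph{$p$-pair} if $\chi(1)=\chi'(1)$ and
$\eps_\chi/f_\chi+\eps_{\chi'}/f_{\chi'}$ is $\fp$-integral. Taking leading
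coefficients in \eqref{schur}, we see that a two-element $p$-block inside a
family is a $p$-pair. This gives the following criterion.

\begin{cor}\label{five}
Let $U$ be a non-empty union of $p$-blocks inside one family, with
$f_\chi\in\fp$ for all $\chi\in U$. If $|U|\le3$, or if $|U|\le5$ and $U$
contains no $p$-pair, then $U$ is a single $p$-block.\qed
\end{cor}

\begin{lem}[Sum rule]\label{sum}
Let $Y$ be a union of $p$-blocks (resp.\ of blocks) inside one family. Then
$\sum_{\chi\in Y}\eps_\chi n_\chi/f_\chi$ is $\fp$-integral (resp.\ an algebraic
integer) in each of the following cases:

{\rm(a)} $n_\chi$ is the multiplicity of $\chi$ in a projective
$\cO\cH$-module, for example $n_\chi=\chi(1)$;

{\rm(b)} $n_\chi=\chi(g)$ for a regular element $g$ of $W$.
\end{lem}

\begin{proof}
Suppose that $h\in\cO\cH$ satisfies $\chi(h)=n_\chi$ on $Y$. Then the polynomial
$Dt_Y(h)=\sum_Y\eps_\chi n_\chi P_\chi/f_\chi$ lies in $\cO_\fp$, and the sum in
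question is its coefficient of $x^A$. So it suffices to find $h$.

In (a), take the trace of an idempotent matrix defining the module. In (b),
rotating a regular eigenvector of $g$ gives a braid lifting $g$ which has a
power equal to a power of $\bpi$. By (F3), its eigenvalues on the characters in
$Y$ are roots of unity times one and the same power of $y/\eta$. Divide by this
power to get $h$. Then $\chi(h)$ is a constant, and setting $y=\eta$ shows that
it is $\chi(g)$.
\end{proof}

\begin{lem}[Transfer]\label{transfer}
Let $\cH'\subset\cH$ be two algebras as in {\rm(F1)}, with $\cH$ projective over
$\cH'$. Write $[\chi:\psi]$ for the multiplicity of $\psi$ in the restriction of
$\chi$. Let $Y$ and $Y'$ be $p$-blocks of $\cH$ and $\cH'$. Then the functions
$$\psi\mapsto\sum_{\chi\in Y}[\chi:\psi]\frac{c_\psi}{c_\chi}
\qquad\text{and}\qquad
\chi\mapsto\sum_{\psi\in Y'}[\chi:\psi]\frac{c_\chi}{c_\psi}$$
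have values in $\cO_\fp$ and are constant modulo $\fp$ on $p$-blocks.
\end{lem}

\begin{proof}
An $\cO_\fp$-valued trace form $\sum n_\chi\chi$ equals $t(z\,\cdot)$ for a
central $z\in\cO_\fp\cH$, and $z$ acts on $\chi$ by $n_\chi c_\chi$. For the
first function, apply this remark over $\cH'$ to the restriction of $t_Y$. For
the second, let $h\in\cH$ act by right multiplication on the projective left
$\cH'$-module $\cH$, take its trace in $\cH'/[\cH',\cH']$, and apply $t_{Y'}$.
The resulting trace form is
$\sum_\chi\sum_{\psi\in Y'}[\chi:\psi]\,\chi/c_\psi$.
\end{proof}

\begin{lem}[Separation]\label{sep}
Let $G$ be of type $E_8$. Let $U$ be the set of $\chi$ with a given value of
$a+A$ and with $p\mid f_\chi$. Suppose that $p^2\nmid f_\chi$ on $U$, and that
the distinct reductions $\bar P_\chi\in\FF_p[x]$, $\chi\in U$, are linearly
independent. Then each fibre $Y$ of $\chi\mapsto\bar P_\chi$ on $U$ is a union
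of $p$-blocks.
\end{lem}

\begin{proof}
The set $U$ is a union of $p$-blocks. Let $\gamma_\chi\in\FF_p$ be the residue
of $p\eps_\chi/f_\chi$. For a primitive idempotent $e$ of $\tilde\cO\cH$ we have
$t_U(e)\in\tilde\cO$, so $\sum_U\chi(e)\gamma_\chi\bar P_\chi=0$. By
independence, $\sum_Y\chi(e)\gamma_\chi=0$. The integers $\chi(e)$ are the
decomposition numbers, so $\sum_Y\gamma_\chi\chi$ vanishes modulo $\fp$.

Now let $h$ lie in the $\ZZ[x^{\pm1}]$-form of $\cH$ given by (F4). We have shown
that $p\,t_Y(h)\in\fp\cO_\fp$. Characters conjugate over $\QQ(x)$ have the same
Schur element, so $Y$ is Galois stable and $t_Y(h)\in\QQ(x)$. Since $p$ is a
uniformiser of $\cO_\fp\cap\QQ(x)$, it follows that $t_Y(h)\in\cO_\fp$.
\end{proof}

\section{Compatibility between families and blocks}

\begin{thm}\label{main}
For every finite reductive group $G$ and every unipotent $d$-cuspidal pair
$(L,\lambda)$, the blocks of $\cO\cH$ are the non-empty intersections of the
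series of $(L,\lambda)$ with the families of $G$.
\end{thm}

The proof occupies this section. Families, series and blocks are compatible with
direct products, and restriction of scalars only replaces $x$ by a power of $x$.
So we may assume that the algebraic group is simple. Throughout, $X$ denotes a
non-empty intersection of the series with a family, and $X_p$ is the set of
$\chi\in X$ with $f_\chi\in\fp$.

\subsection{Classical groups}\label{classical}

In types $A$ and ${}^2A$ all $f_\chi$ equal $1$, so blocks and families are
singletons.

In the other classical types, unipotent characters are labelled by symbols
$(S,T)$. These are pairs of finite sets of non-negative integers, taken up to
shift and up to exchange of the two rows. We fix a large total number of
entries. A \emph{single} is an entry lying in just one row. A symbol without
singles labels two characters, each alone in its family and with $f=1$. The
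other symbols label one character each. Their families are determined by the
multiset $S\cup T$, and a symbol with $\sigma\ge1$ singles has
$f=2^{\lfloor(\sigma-1)/2\rfloor}$.

Put $(e,q)=(d,x^d)$ for odd $d$, and $(e,q)=(d/2,-x^{d/2})$ for even $d$. Place a
bead on $x^s$ for each $s\in S$ and on $-x^s$ for each $s\in T$, and call $s$ its
\emph{position}. Multiplication by $q$ divides the monomials $\pm x^s$ into $2e$
\emph{runners}. Each residue class of positions modulo $e$ carries two runners.
In this language the results of \cite[\S3A]{BMM1}, \cite{BM} and
\cite[Satz~3.14, 6.10]{MaU} read as follows.

Up to exchange of rows, the series of a symbol is determined by the number of
beads on each runner. Sliding all beads down gives the core, which labels
$\lambda$. Let $r$ be the number of steps this takes, and let
$u_1,\dots,u_{2e}$ be the first empty places on the runners of the core. Then
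$\cH=\cH_r$ is the Ariki--Koike algebra of $G(2e,1,r)$ with relations
$(T_i-q)(T_i+1)=0$ and $\prod_j(T_0-u_j)=0$. If the core has no singles, $\cH_r$
is instead the subalgebra fixed by $T_0\mapsto-T_0$, of type $G(2e,2,r)$. A
symbol corresponds to the multipartition displayed by its runners. Thus adding a
node of content $u$ slides a bead from $q^{-1}u$ to $u$.

We also use three standard facts \cite{AK,Ar}. The algebra $\cH_r$ is projective
over $\cH_{r-1}$. Restriction of a symbol is the sum over all ways of sliding one
bead down one step. (For $G(2e,2,r)$ we need these two facts only when $r\ge2$
and both symbols have singles.) Finally, the symmetric polynomials in the
squares of the Jucys--Murphy elements are central in $\cH_r$, and they act
through the squares of the contents.

\subsubsection*{Each block lies in a family}
A content $\pm x^s$ has square $x^{2s}$. So the multiset of the exponents $s$ of
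the contents is constant on $p$-blocks. Together with the core, it determines
$S\cup T$. Characters labelled by symbols without singles have $f_\chi=1$ and
are alone in their blocks.

\subsubsection*{Each $X$ is a $2$-block}
Two members of $X$ differ only in how the singles of each residue class are
shared between its two runners, the number on each runner being fixed. So it is
enough to link symbols $\Lambda$ and $\Lambda'$ which differ by exchanging the
runners of two singles $z<z'$ that are consecutive in their residue class. If
there are no other singles, $\Lambda$ and $\Lambda'$ label the same character.
Assume that there are others, and let $Y\subset X$ be the $2$-block of
$\Lambda$. We use induction on $z'-z$, for all $r$ at once.

Let $z'=z+e$. Sliding the bead at $z'$ down turns both $\Lambda$ and $\Lambda'$
into one symbol $\Gamma$, which has two singles fewer. So
$c_\Lambda/c_\Gamma$ is twice a unit. The only members of $X$ whose restriction
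contains $\Gamma$ are $\Lambda$ and $\Lambda'$, each with multiplicity one. If
$\Lambda'\notin Y$, Lemma~\ref{transfer} gives $c_\Gamma/c_\Lambda\in\cO_\fp$,
which is false.

Let $z'>z+e$. Position $z'-e$ holds no bead or two beads. In the first case,
slide the bead at $z'$ down. In the second, slide one bead up from $z'-e$ to the
empty place at $z'$. Either way the single at $z'$ moves to $z'-e$, on the same
runner. We obtain symbols $\Gamma$ and $\Gamma'$ for $\cH_{r\mp1}$, with as many
singles as before. By induction they lie in one $2$-block. Now $\Lambda$ is the
only member of $X$ one step away from $\Gamma$, and likewise for $\Lambda'$ and
$\Gamma'$. The function attached to $Y$ by Lemma~\ref{transfer} takes the unit
value $c_\Gamma/c_\Lambda$ at $\Gamma$. Hence it is non-zero at $\Gamma'$, that
is, $\Lambda'\in Y$.

\subsection{Exceptional groups: each block lies in a family}\label{upper}

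By Lemma~\ref{small}(a), a character which is alone in its family is alone in
its block. The types $G_2$, ${}^3D_4$, ${}^2B_2$ and ${}^2G_2$ have only one
family with more than one element. In the remaining types, the values of $a+A$
on such families are as follows \cite[\S13.9]{Ca}:
$$\begin{array}{ll}
F_4,\ {}^2F_4: & 12,\ 24,\ 36;\\
E_6,\ {}^2E_6: & 24,\ 36,\ 48;\\
E_7: & 63,\quad 63\pm3,\,7,\,9,\,21,\,27;\\
E_8: & 120,\quad 120\pm6,\,12,\,12,\,15,\,18,\,20,\,24,\,30,\,36,\,48,\,60.
\end{array}$$
Since $a+A$ is constant on blocks, only the repeated values $108$ and $132$ in
$E_8$ need attention. They belong to the families with $a=12,13$ and with
$a=24,25$.

Each of these four families has $f(\rho)=2$ throughout. Lusztig's Fourier matrix
gives $P_\rho=R_1\pm R_2\pm R_3$, where the $R_i$ are the three fake degrees of
the family. So $P_\rho$ modulo $2$ is constant on the family, and its valuation
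is $a$. Lemma~\ref{sep} therefore separates the families at $p=2$. At odd $p$
these characters are alone in their $p$-blocks.

From now on $X$ is known to be a union of blocks, and $X_p$ a union of
$p$-blocks. It remains to show that $X$ is a single block.

\subsection{The principal $1$-series of an untwisted group}\label{principal}

This case is Rouquier's theorem. Given the above, it has a short proof, close to
the arguments of \cite{Gy} and \cite[\S3]{MR}.

Lusztig's constructible characters arise from the character of the trivial group
by truncated induction from parabolic subgroups and by tensoring with the sign.
Two irreducible characters are in one family exactly when they are joined by a
chain in which neighbours occur in a common constructible character \cite{Lu82}.
We claim that every constructible character $\varphi$ is the character of a
projective $\cO\cH$-module, and that
$\sum_\chi\langle\varphi,\chi\rangle/f_\chi=1$.

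Tensoring with the sign comes from an automorphism of $\cH$ and preserves
$f_\chi$, so it preserves both properties. Truncated induction is induction
followed by projection onto the characters with a given value of $a$. These form
a union of blocks, so projectivity is preserved. The sum is also preserved, as
one sees from the lowest terms in $1/c_\psi=\sum_\chi[\chi:\psi]/c_\chi$. This
proves the claim.

By the sum rule, each block meeting $\varphi$ contributes a positive integer to
a sum equal to $1$. So $\varphi$ lies in one block, as required.

\subsection{$W$ cyclic}

Here $\cH=R[T]/\prod_j(T-u_j)$, where each $u_j$ is a root of unity times a
power of $y$, and $c_j=\prod_{i\ne j}(1-u_j/u_i)$. Two characters lie in one
$p$-block exactly when $u_i/u_j$ is a root of unity of $p$-power order. As
$\bpi=T^{|W|}$, (F3) shows that $u_j^{|W|}$ is constant on $X$.

In type ${}^2G_2$, a set $X$ with more than one element has four elements, and
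$|W|=6$. Among any four sixth roots of unity, two are opposite. Each of the
other two differs from one of these by a cube root of unity. So $X$ is a block.

In the other types, normalise the parameters as in (F4). Let $\Omega$ be the set
of roots of unity $\omega$ such that $\omega y^n$ is a parameter, for a fixed
$n$. It is enough to show that $\Omega$ lies in one block. Roots of $2$-power
order lie in one $2$-block. So it suffices to prove the following: if an odd
prime $p$ divides the order of $\omega\in\Omega$, then $\omega$ is $p$-linked to
an element of $\Omega$ of smaller order.

Write $\omega=\omega_0\xi$, with $\omega_0$ of order prime to $p$ and $\xi$ of
order $p^s>1$. By (F4), the $p$-block of $\omega$ is a union of complete layers
$\{\omega_0\xi':\xi'\text{ of order }p^{s'}\}$. Let $v$ be the valuation at $\fp$
with $v(p)=1$. The layer $s'=s$ contributes
$v(\Phi_{p^s}'(\xi))=s-\frac1{p-1}$ to $v(c_\omega)$. Each layer $s'>s$
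contributes $v(\Phi_{p^{s'}}(\xi))=1$, and parameters outside the $p$-block
contribute nothing. But $v(c_\omega)=v(f_\omega)$ is an integer, because
$f_\omega\in\QQ(\sqrt2)$. So a layer with $s'<s$ is present.

\subsection{Small intersections}

Ennola duality $x\mapsto-x$ permutes the series and transforms their Hecke
algebras accordingly \cite{BMM1,BM}. So we may omit ${}^2E_6$, omit
$d\equiv2\pmod4$ except in $E_6$, and keep only one factor of $\Phi_8$ in
${}^2F_4$. We also omit the series already treated.

For the remaining series we need the following numerical facts. They concern
only unipotent characters, and follow from the degrees in \cite[\S13.9]{Ca} and
the decompositions of $R_L^G\lambda$ in \cite[Table~2]{BMM1}.

\begin{itemize}
\item If $|X|\ge2$, no $f_\chi$ with $\chi\in X$ is a unit.
\item If $|X|\ge4$, then $X$ appears in Table~\ref{t1}, or it is the
intersection of the largest family with one of eight principal series: $d=3,4$
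in $F_4$, $d=8$ in ${}^2F_4$, and $d=3,4,5,8,12$ in $E_8$.
\end{itemize}

(The numerical data here and below were worked out by hand. They agree with the
character degrees listed in \cite[\S6]{MR}, but have not been checked by machine
or collated with the printed tables of \cite{Ca,BMM1}.)

\begin{table}[htbp]
\caption{Small intersections with at least four elements. In the lower part, an
entry $n_f$ is a character with $\chi(1)=n$ and $f_\chi=f$.}\label{t1}
$$\begin{array}{|c|c|c|c|l|}
\hline
G&d&W&a&\text{values of }f_\chi\\
\hline
E_6&2&G_{28}&7&6,3,3,2,2\\
E_6&6&G_5&7&6,3,3,2,2\\
E_8&1&G_{28}&16&6,3,3,2,2\\
E_8&3&G_5&16&6,3,3,2,2\\
E_8&4&G_{31}&8,\ 32&6,3,3,2,2\\
E_8&12&G_{10}&8,\ 32&6,3,3,2,2\\
E_6&4&G_8&7&6,3,3,2\\
E_8&4&G_8\text{ (two series)}&16&6,3,3,2\\
E_8&5&G_{16}&7,\ 37&6,3,3,2\\
E_8&8&G_9&8,\ 32&6,3,3,2\\
{}^2F_4&4&G_{12}&4&12,12,3,2\\
\hline
E_6&2&G_{28}&3,\ 15&1_2,\ 2_2,\ 8_2,\ 9_2\\
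E_6&3&G_{25}&7&3_2,\ 1_6,\ 2_6,\ 8_3,\ 9_3,\ 9_3\\
E_7&3&G_{26}&7,\ 16&8_2,\ 8_6,\ 1_3,\ 2_3,\ 9_3,\ 9_3\\
E_8&3&G_{32}&8,\ 32&15_2,\ 5_6,\ 10_6,\ 40_3,\ 45_3,\ 45_3\\
E_8&3&G_{32}&7,\ 37&24_2,\ 4_6,\ 20_6,\ 20_3,\ 36_3,\ 36_3\\
\hline
\end{array}$$
\end{table}

If $|X|$ is $2$ or $3$, no member of $X$ is alone in its block, so $X$ is a
block.

In the upper part of Table~\ref{t1}, the sets $X_2$ and $X_3$ have at most three
elements each, they meet, and they cover $X$. Corollary~\ref{five} shows that
$X$ is a block. In the first row of the lower part the four degrees are
distinct, and the corollary applies to $X=X_2$.

In the last four rows $X_2$ is a $2$-block meeting $X_3$, and $|X_3|=5$. The last
two characters of each row have the same generic degree, hence the same sign, so
they are not a $3$-pair. The only other two members of $X_3$ of equal degree are
$20_6$ and $20_3$ in the last row. They do not form a $3$-block, since the
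remaining characters $4_6,36_3,36_3$ would violate the sum rule at $3$. So $X_3$
is a $3$-block, and $X$ is a block.

\subsection{Regular elements}

For the eight remaining cases we use the sum rule with $n_\chi=\chi(1)$ and with
one further choice.

\begin{lem}\label{regular}
Let $(W,\ell)$ be one of $(G_8,3)$, $(G_9,3)$, $(G_{31},5)$, $(G_{32},5)$. Then
$W$ has a regular element $g$ of order $\ell$, and $\eps_\chi\chi(g)$ is the
integer $\bar m_\chi$ of least absolute value congruent to $m_\chi$ modulo
$\ell$.
\end{lem}

\begin{proof}
The degrees of these groups are $(8,12)$, $(8,24)$, $(8,12,20,24)$ and
$(12,18,24,30)$. By Springer's theory \cite{Sp}, $g$ exists and
$|C_W(g)|=\ell\,|Z(W)|$. Moreover every primitive $\ell$-th root of unity is an
eigenvalue of $g$, so $g$ is conjugate to its non-trivial powers. Hence
$\chi(g)$ is an integer congruent to $\chi(1)$ modulo $\ell$.

For $1\ne z\in Z(W)$, the elements $g$ and $gz$ have different orders. Column
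orthogonality therefore gives $\sum\chi(g)^2=\ell$, summed over the characters
with a given central character. So $|\chi(g)|\le\sqrt\ell$, and thus
$|\chi(g)|<\ell/2$.
\end{proof}

We refer to the sum rule for $\sum m_\chi/f_\chi$ as the \emph{first sum}, and
for $\sum\bar m_\chi/f_\chi$ as the \emph{second sum}. We write $(m;f)^j$ for $j$
characters with $m_\chi=m$ and $f_\chi=f$. In each case $Y$ will be the
complement in $X$ of a chosen block, and we show that $Y$ is empty.

\subsection{$W=G_5$ and $W=G_8$}

In these three cases $|X_3|=3$, so $X_3$ is a $3$-block. We choose the block
containing it.

\subsubsection*{$F_4$, $d=3$}
Here $X_3=\{(3;24),(-3;3)^2\}$, and the other characters are $(1;8)^3$ and
$(-2;4)^3$. The first sum over $Y$ is $i/8-j/2$ with $i,j\le3$. So $i=0$ and
$j\in\{0,2\}$. Two characters $(-2;4)$ are not a $2$-pair, so $Y$ is empty.

\subsubsection*{$F_4$, $d=4$}
Here $X_3=\{(1;24)^2,(2;3)\}$, and the others are $(3;8)^2$, $(2;4)$ and
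$(4;4)^2$. No non-empty partial sum of $\frac38,\frac38,\frac12$ is an integer,
so $Y\subset\{(4;4)^2\}$. These two are not a $2$-pair, and neither is alone in
its block. So $Y$ is empty.

\subsubsection*{${}^2F_4$, $d=8$}
Here $X_3=\{(-4;12),(-2;6),(2;3)\}$, and the others are $(1;4)^2$, $(-3;4)^2$
and $(-4;4)$. By the first sum, $Y$ contains all or none of the four characters
with odd $m$. If $Y$ is not empty, its second sum is $\frac12$, $\frac14$ or
$-\frac14$, which is impossible.

\subsection{$W=G_{32}$, $G_{31}$, $G_{16}$, $G_9$ and $G_{10}$}

These are the principal series of $E_8$ for $d=3,4,5,8,12$. The values $m_\chi$
on the family with $a=16$ are given in Table~\ref{t2}.

\begin{table}[htbp]
\caption{The values $m_\chi$ on the largest family of $E_8$. Blank entries are
zero, and characters lying in none of the five series are omitted.}\label{t2}
$$\begin{array}{|l|r|c|rrrrr|}
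\hline
\rho&f&\text{class}&d=3&4&5&8&12\\
\hline
\phi_{4480,16}&120&1&1&24&&&\\
\phi_{70,32}&30&1&64&6&&&\\
\phi_{1400,20}&24&1&20&&&&3\\
\phi_{3150,18}&6&1&&30&&&\\
E_6[\theta^{\pm1}],\phi_{2,1}\quad\text{(two)}&6&1&-45&&&&3\\
\hline
E_8^{II}[1]&120&2&81&24&5&&\\
\phi_{5670,18}&30&2&&6&&&\\
\phi_{4536,18}&24&2&&&1&&3\\
\phi_{1134,20}&6&2&&30&4&&\\
E_8[\theta^{\pm1}]\quad\text{(two)}&6&2&-81&&&&3\\
\hline
\phi_{7168,17}&12&3&-20&&-2&-4&\\
\phi_{448,25}&12&3&-80&&-2&&\\
\phi_{5600,19}&6&3&-64&&&-2&\\
\phi_{2016,19}&6&3&&&-4&-2&\\
E_6[\theta^{\pm1}],\phi_{2,2}\quad\text{(two)}&6&3&36&&&&\\
\hline
E_8[-1]&12&4&&&&-4&\\
D_4,\phi_{6,6}\quad\text{(two)}&6&4&&&&-2&\\
\hline
\phi_{1680,22}&20&&6&&&&\\
\phi_{420,20}&5&&24&36&&&\\
E_8[\zeta_5^j]\quad\text{(four)}&5&&&&-5&&\\
\hline
\phi_{4200,18}&8&&15&&&&\\
\phi_{168,24}&8&&15&&3&&\\
\phi_{2688,20}&8&&60&40&3&&1\\
E_8^{I}[1]&8&&&40&&&1\\
\phi_{1344,19}&4&&-60&&-6&&\\
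D_4,\phi_{16,5}&4&&&16&&&-2\\
E_8[\pm i]\quad\text{(two)}&4&&&64&&4&4\\
\hline
\end{array}$$
\end{table}

When $3\mid f(\rho)$, the \emph{class} of $\rho$ records $P_\rho$ modulo $3$.
Divide the order polynomial of $E_8$ by $P_\rho$ and discard the power of $x$.
For $\rho$ in class $i$, the result is congruent modulo $3$ to $Q_i$, where
$$Q_1=\Phi_1^{16}\Phi_2^8\Phi_4^4\Phi_{10}^2,\qquad
Q_3=\Phi_1^{16}\Phi_2^4\Phi_4^2\Phi_5^2\Phi_8^2,$$
$Q_2(x)=Q_1(-x)$ and $Q_4(x)=Q_3(-x)$. Two classes occur in each series, except
that classes $1,2,3$ occur for $d=3$. Any two of the $1/Q_i$ are linearly
independent over $\FF_3$. So are $1/Q_1,1/Q_2,1/Q_3$, since only the last has
poles at the roots of $\Phi_8$.

By Lemma~\ref{sep}, each class meets $X$ in a union of $3$-blocks. A non-empty
intersection has three elements, or five elements and no $3$-pair. So it is a
single $3$-block. For $d=3,4,5$, the set $X_5$ has five elements and no
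$5$-pair, so it is a $5$-block. For these three values of $d$ we choose the
block containing $X_5$. It contains the members of $X$ in classes $1$ and $2$.

\subsubsection*{$W=G_{32}$, $d=3$}
The set $Y$ can contain only class $3$ and the characters $(15;8)^2$, $(60;8)$,
$(-60;4)$. The second sum is $\frac12$ on class $3$ and zero on each of the other
four characters. So $Y$ does not meet class $3$. The first sum, with terms
$\frac{15}8,\frac{15}8,\frac{15}2,-15$, then leaves only $(-60;4)$. This
character is not alone in its block, so $Y$ is empty.

\subsubsection*{$W=G_{31}$, $d=4$}
Here $Y\subset\{(40;8)^2,(16;4),(64;4)^2\}$. The characters of $G_{31}$ of
degrees $16$ and $64$ are $\phi_{16,16}$, $\phi_{64,9}$ and $\phi_{64,11}$, and
$-1\in W$ acts on $\phi_{n,b}$ by $(-1)^b$. By Lemma~\ref{regular}, the regular
element $-g$ has value $1$ on these three characters and $0$ on those of degree
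$40$. In the sum rule for $-g$ each of the three contributes $\frac14$, so none
lies in $Y$. The two characters $(40;8)$ are not a $2$-pair, so $Y$ is empty.

\subsubsection*{$W=G_{16}$, $d=5$}
The first sum is $-1$ on class $3$. The other possible members of $Y$ contribute
$\frac38,\frac38,-\frac32$, and no non-empty partial sum of these is an integer.
So $Y$ is empty or equal to class $3$. Suppose the latter.

A generator $T$ of $\cH$ has parameters $1,x,\dots,x^4$ \cite[Table~9]{MaD}.
Their differences are units, so the five eigenprojectors $e_j$ of $T$ lie in
$\cO\cH$. All signs on $Y$ are negative. Hence the numbers
$\sum_Y\chi(e_j)/f_\chi$ are non-negative integers with total $1$, and only one
of them is non-zero. So $T$ acts as a scalar on each $\chi\in Y$. The generators
of $\cH$ are conjugate, so $\chi(1)=1$. This contradicts Table~\ref{t2}.

\subsubsection*{$W=G_9$, $d=8$}
The set $X$ consists of four pieces, each lying in one block: class $3$, class
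$4$, and the two characters $(4;4)$. The second sum is $\frac14$ on each piece.
So no non-empty proper union of pieces is a union of blocks.

\subsubsection*{$W=G_{10}$, $d=12$}
Choose the block containing class $1$. Modulo $\ZZ$, the first sum is $\frac18$
on class $2$ and on each character $(1;8)$, and it is $\frac12$ on $(-2;4)$. No
non-empty partial sum of $\frac18,\frac18,\frac18,\frac12$ is an integer, so
$Y\subset\{(4;4)^2\}$. These two are not a $2$-pair, so $Y$ is empty.

\medskip
This completes the proof of Theorem~\ref{main}.\qed

\section{Recovering the families from the blocks}

Let $\approx$ be the equivalence relation on unipotent characters generated by
the blocks of all $d$-Harish-Chandra series, for all $d\ge1$. Its classes form
the finest partition whose intersections with the series are the blocks. For a
direct product the classes are products of classes, so it is enough to consider
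simple groups.

\begin{thm}\label{converse}
Let $G$ come from a simple algebraic group. The classes of $\approx$ are the
families, with three exceptions. The family of $\phi_{512,11}$ in $E_7$, and
those of $\phi_{4096,11}$ and $\phi_{4096,26}$ in $E_8$, each split into two
classes of two characters.
\end{thm}

\begin{proof}
By Theorem~\ref{main}, $\approx$ is generated by the relation of lying in the
same family and in a common series.

\emph{Classical groups.} The argument is essentially that of \cite{MR}. Types
$A$ and ${}^2A$ are trivial. In the other types, two symbols of one family differ
by moving an even number of singles to the other row. In types $B$ and $C$ this
holds because the number of singles is odd and the rows may be exchanged. In
types $D$ and ${}^2D$ it holds because $|S|-|T|$ is fixed modulo $4$.

So consider moving two singles $z<z'$. If they lie in different rows, the
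$1$-series is unchanged. If they lie in the same row, take $d=2(z'-z)$. In the
abacus of \S\ref{classical} the two beads then exchange runners, so the
$d$-series is unchanged.

\emph{The three exceptions.} Each of these families consists of two characters
in the principal $1$-series, of a common degree $\delta(x)$, and two in the
principal $2$-series, of degree $\pm\delta(-x)$. In $E_7$,
$$\delta=\tfrac12x^{11}\Phi_2^7\Phi_4^2\Phi_6^3\Phi_8\Phi_{10}\Phi_{12}
\Phi_{14}\Phi_{18}.$$
In all three cases $\delta$ is the product of $\frac12x^a\Phi_2^7$ with all the
factors $\Phi_d$, for even $d\ge4$, of the order polynomial of $G$.

A character whose degree contains the full $\Phi_d$-part of the order polynomial
is $d$-cuspidal, and so is alone in its series. This applies to the first two
characters for even $d\ge4$, and to the last two for odd $d\ge3$. For $d=1,2$,
the polynomials $\delta(x)$ and $\delta(-x)$ have different $\Phi_d$-valuations,
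whereas by (F2) this valuation is constant on a $d$-series. So no series meets
both pairs.

\emph{The other exceptional families.} A principal $d$-series consists of the
characters whose degree is prime to $\Phi_d$, so it can be read directly from
\cite[\S13.9]{Ca}. In an untwisted group, each member of such a family shares a
principal $d$-series with a member lying in the principal $1$-series. Apart from
$d=1$, the following values suffice:
\begin{itemize}
\item $d=2$ for the families with four elements;
\item $d=2,3$ for those with eight elements, together with $d=4$ for $a=8,32$ in
$E_8$;
\item $d=2,3,4$ for the largest family of $F_4$;
\item $d=2,\dots,6$ for the largest family of $E_8$.
\end{itemize}
Type ${}^2E_6$ follows from $E_6$ by Ennola duality. In the remaining types each
family is connected by the principal series for $\Phi_3$ and $\Phi_6$ in
${}^3D_4$; for a factor of $\Phi_8$ in ${}^2B_2$; for $\Phi_4$ and a factor of
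$\Phi_{12}$ in ${}^2G_2$; and for $\Phi_1\Phi_2$, both factors of $\Phi_8$ and a
factor of $\Phi_{24}$ in ${}^2F_4$.
\end{proof}

\end{document}
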